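\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cx}[1]{\langle #1\rangle}
\newcommand{\B}[1]{(\mathrm{B}_{#1})}
\newcommand{\Se}[1]{(\mathrm{S}_{#1})}

\title{Bousfield-Segal spaces from arbitrary\\ iterated fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Segal maps and the Bousfield maps of a simplicial space $X$ both compare $X_n$ to an iterated fibre product of
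lower levels along face maps. Stenzel showed that the Bousfield conditions imply the Segal conditions. We determine
all sets of conditions of this kind which imply the Segal conditions. In particular, such a set defines the
Bousfield-Segal spaces if and only if it is infinite and one of its fibre products omits an edge $(i,i+1)$.
We also prove a sharp degreewise version: in degree $n\geq 4$, a single condition which omits such an edge implies all
Segal and Bousfield conditions up to degree $n$. This applies to every spanning tree of $\Delta^n$ other than the spine.
\end{abstract}

\section{Introduction}

In \cite[Section 6]{bergner}, following ideas of Bousfield, Bergner considered the Reedy fibrant bisimplicial sets $X$
whose Bousfield maps
\[\beta_n\colon X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1,\qquad n\geq 2,\]
are weak equivalences. These maps restrict an $n$-simplex to the tree $C_n\subset\Delta^n$ of all edges $(0,i)$,
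whereas the Segal maps \cite{rezk} restrict it to the spine $\Sp_n$ of all edges $(i,i+1)$. Stenzel proved that such a
\emph{Bousfield-Segal space} is always a Segal space, and that one obtains exactly the Segal spaces whose arrows are
invertible \cite[Theorem 4.5, Corollary 5.3]{stenzel}.

In this paper we show that very little about the trees $C_n$ matters for this conclusion. Consider any proper
subcomplex $K\subset\Delta^n$ which contains all vertices and is built from a simplex by successively attaching
simplices, each along a single non-empty face. We call these subcomplexes \emph{chordal shapes}. Restriction to $K$
maps $X_n$ to an iterated fibre product of lower levels of $X$, and $X$ is \emph{$K$-local} if this map is a weak
equivalence. Examples are all spanning trees, all unions of two intersecting proper faces which cover the vertices, and
the polygonal subdivisions which define $2$-Segal spaces \cite{dk}.

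\begin{theorem*}
Let $\mathcal K$ be a set of chordal shapes. The $\mathcal K$-local Reedy fibrant bisimplicial sets are exactly the
Bousfield-Segal spaces if and only if $\mathcal K$ is infinite and some member of $\mathcal K$ omits an edge $(i,i+1)$.
\end{theorem*}

The shapes need not be compatible with one another, and their degrees may be arbitrarily sparse. The statement is part
of Theorem~\ref{thm:class}, which also lists the sets that define Segal spaces and shows that no other set of chordal
shapes implies the Segal conditions. It rests on a degreewise result, Theorem~\ref{thm:finite}, whose bounds are
optimal. For example, locality for \emph{one} spanning tree $T\neq\Sp_n$ of $\Delta^n$ with $n\geq 4$ implies locality
for all spanning trees in all degrees up to $n$, and this is false for $n=3$. A large part of the argument does not
need chordality at all (Theorem~\ref{thm:general}).

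Several earlier results compare conditions of this type. Lurie characterizes groupoid objects by the pullback squares
of \emph{all} decompositions $[n]=S\cup S'$ with $S\cap S'$ a point \cite[Proposition 6.1.2.6]{htt}. Hackney and Lynd
show that, for \emph{symmetric} simplicial sets, injectivity along one spanning tree in each degree implies injectivity
along all of them \cite[Theorem 3.6]{hl}. Their proof permutes the vertices, which is not possible here. Chordal
complexes occur as acyclic configurations in the work of Constantin, Fritz, Perrone and Shapiro \cite{cfps}, who fill
them starting from fillers for all unions of two faces. Finally, the Wiggle Lemma of \cite{hackney} shows that one of
the pullback squares of the Segal condition in degree $n$ implies the others, once all are known in degree $n-1$. Our
Lemmas~\ref{lem:chordal} and~\ref{lem:step} are variations of these last two ideas. The main work in this paper is to
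start the induction, that is, to extract the groupoid laws from a single shape of large degree.

Section~\ref{sec:prelim} introduces shapes and reduces statements about trees to statements about simplicial sets.
Section~\ref{sec:fractions} explains how the groupoid laws propagate to higher degrees. In Section~\ref{sec:trees} we
derive these laws for a class of shapes which contains all trees other than the spines, and in
Section~\ref{sec:chordal} we complete the classification for chordal shapes. Section~\ref{sec:sharp} shows that the
bounds are sharp and records a case which remains open.

\section{Preliminaries on shapes}\label{sec:prelim}

We use the notation of \cite[Section 2]{jt}. Throughout, $X$ is a Reedy fibrant bisimplicial set. The functor
$K\mapsto K\backslash X$ on simplicial sets takes $\Delta^n$ to $X_n$, colimits to limits, and monomorphisms to Kan
fibrations. Hence the class
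\[A(X):=\{u\mid u\text{ is a monomorphism and }u\backslash X\text{ is an acyclic fibration}\}\]
is closed under pushouts and satisfies 3-for-2 for monomorphisms. Every simplicial set can be regarded as a levelwise
discrete bisimplicial set, and as such it is Reedy fibrant. The \emph{dual} of a statement is obtained by reversing all
the orders $[n]$.

\subsection{Locality}

A \emph{shape of degree $n$} is a proper connected subcomplex $K\subset\Delta^n$ which contains all vertices. A
\emph{tree} is a one-dimensional shape without cycles. We denote subcomplexes by their maximal simplices, so that
$\Lambda^2_0=\cx{01,02}$, and we write $\sigma_{ij}$, $\sigma_{ijk}$, \dots\ for the faces of a simplex $\sigma$. For a
tuple $x\in X_{00}^{n+1}$, let $X(K;x)$ be the fibre of $K\backslash X\to X_0^{n+1}$ over $x$.

\begin{definition}
Let $K$ be a shape of degree $n$. We say that $X$ is
\begin{itemize}
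\item \emph{$K$-local} if the fibration $X_n\to K\backslash X$ is acyclic,
\item \emph{$K$-split} if this fibration has a section,
\item \emph{$K$-separated} if every map $X(\Delta^n;x)\to X(K;x)$ is a monomorphism in the homotopy category of spaces.
\end{itemize}
For $N\geq 1$, we say that $X$ satisfies $\B N$ if it is local for all trees of degree at most $N$, and that it
satisfies $\Se N$ if it is local for all spines of degree at most $N$.
\end{definition}

A monomorphism with a section is invertible, so $X$ is $K$-local if and only if it is $K$-split and $K$-separated. We
write $\sim$ for the equivalence relation on shapes of a given degree generated by the inclusions in $A(X)$. All three
properties are invariant under $\sim$, since a fibration with a section up to homotopy has a strict section.

\begin{lemma}\label{lem:two}
Let $X$ be $K$-local for a shape $K$ of degree $n$, and let $M$ be a shape of degree $m$.
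\begin{enumerate}
\item If $\theta(K)\subseteq M$ for a surjection $\theta\colon[n]\to[m]$ in $\Delta$, then $X$ is $M$-separated.
\item If an injection $[m]\to[n]$ in $\Delta$ identifies $M$ with a retract of $K$, then $X$ is $M$-split.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the composite $X(\Delta^m;x)\to X(\Delta^n;x\theta)\xrightarrow{\sim}X(K;x\theta)$ has a homotopy left inverse,
because $\theta$ has a section. It factors through $X(M;x)$, which proves the claim. In (2), the retraction and a
section of $X_n\to K\backslash X$ give the required section $M\backslash X\to K\backslash X\to X_n\to X_m$.
\end{proof}

In the situation of (2) we say that $K$ \emph{retracts onto} $M$. The retraction is a map of simplicial sets, and it
need not be monotone on the set of all vertices.

For $v<w$ let $D^n_{vw}\subset\Delta^n$ be the union of the two facets opposite to $v$ and $w$. This is the largest
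subcomplex which omits the edge $vw$. A surjection $\theta\colon[n]\to[m]$ in $\Delta$ \emph{isolates} $v$ if
$\theta^{-1}(\theta v)=\{v\}$. If $K$ omits $vw$ and $\theta$ isolates $v$ and $w$, then
$\theta(K)\subseteq D^m_{\theta v,\theta w}$. Such a surjection exists whenever $4\leq m\leq n$. It also exists for
$m=3\leq n$ if $v=0$, $w=n$ or $w=v+1$. We call edges of these three kinds \emph{shallow} and all others \emph{deep}.
The edge $0n$ is the \emph{long edge}.

If $p<q$ and $pq\in K$, we call $p$ a \emph{predecessor} of $q$ and $q$ a \emph{successor} of $p$. A \emph{source} is a
vertex without predecessors and a \emph{sink} is a vertex without successors. A shape is \emph{bipolar} if $0$ is its
only source, $n$ is its only sink, and it contains the long edge.

\subsection{Reduction to simplicial sets}

For a simplicial set $U$, homotopy classes of maps out of $U$ form a simplicial set $\pi_UX$ with
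\[(\pi_UX)_n:=\coprod_{x\in X_{00}^{n+1}}[U,X(\Delta^n;x)].\]

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item Let $T$ be a tree of degree $n$. Then $X$ is $T$-local (respectively $T$-separated) if and only if, for all $U$,
every map $T\to\pi_UX$ has exactly one (respectively at most one) extension to $\Delta^n$. If $X$ is $T$-split, such
extensions exist.
\item Let $X$ be $K$-local and let $\theta\colon[n]\to[m]$ be a surjection with $\theta(K)\subseteq D^m_{ij}$. For every
$\lambda\colon D^m_{ij}\to\pi_UX$ there is an $n$-simplex $\sigma$ of $\pi_UX$ with $\sigma|_K=\lambda\theta|_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $X(T;x)$ is the product of the hom-spaces $X(\Delta^1;x_p,x_q)$ over the edges $pq$ of $T$. So $[U,X(T;x)]$ is
the set of maps $T\to\pi_UX$ with vertices $x$, and (1) follows from the Yoneda lemma in the homotopy category.

For (2), represent $\lambda$ on the two facets by maps out of $U$. Their restrictions to the common face are homotopic.
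As restriction is a Kan fibration, we may deform one representative so that they agree. This yields a map
$U\to X(D^m_{ij};x)\to X(K;x\theta)$, which lifts to $X(\Delta^n;x\theta)$.
\end{proof}

We call a simplex $\sigma$ as in (2) a \emph{realization} of $\lambda$.

\subsection{Chordal shapes}

A graph is chordal if each of its cycles of length at least four has a chord. By a \emph{chordal complex} we mean the
clique complex of a connected chordal graph on a finite linearly ordered set. A \emph{chordal shape} is a chordal
complex on $[n]$ other than $\Delta^n$. A vertex is \emph{simplicial} if its neighbours are pairwise adjacent. We use
Dirac's theorem \cite{dirac}: a chordal graph which is not complete has two non-adjacent simplicial vertices. The
description of chordal shapes in the Introduction is a standard reformulation (see \cite{cfps}).

Let $v$ be a simplicial vertex of a chordal shape $K$, and let $S$ consist of $v$ and its neighbours. Then
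$K=(K-v)\cup_{\Delta^{S-v}}\Delta^S$, where $K-v$ is the full subcomplex on the remaining vertices. The complex $K-v$ is
again chordal. It is a retract of $K$, because $\Delta^{S-v}$ is a retract of $\Delta^S$.

\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item Every chordal shape of degree $n$ retracts onto some $D^k_{vw}$. For every $4\leq m\leq n$ it retracts onto a
chordal shape of degree $m$.
\item Suppose that a bipolar shape $K$ retracts onto a shape $M$. Then $M$ is bipolar. If $K$ contains all edges at its
first vertex, all edges at its last vertex, or its spine, then the same holds for $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Delete simplicial vertices for as long as this does not produce a simplex. By Dirac's theorem the final complex has
non-adjacent vertices $v,w$ such that deleting either one produces a simplex. So it is $D^k_{vw}$. The degrees $m\geq k$
occur along the way. For $4\leq m<k$, a surjection $\theta$ isolating $v$ and $w$ retracts $D^k_{vw}$ onto
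$D^m_{\theta v,\theta w}$.

(2) Let $r$ be the retraction. Every vertex of $K$ lies on a directed path from $0$ to $n$, so every vertex of $M$ lies
on a directed path from $r(0)$ to $r(n)$. Hence these are the only source and the only sink of $M$. The claims about
edges at these two vertices follow by applying $r$. If $K$ contains its spine, then $r$ is monotone and maps it onto the
spine of $M$.
\end{proof}

\begin{lemma}\label{lem:chordal}
Let $K$ be a chordal complex on $[n]$ of dimension at most $N$.
\begin{enumerate}
\item If $X$ satisfies $\B N$, then $K$ has a spanning tree $T$ such that $T\subseteq K$ lies in $A(X)$.
\item If $X$ satisfies $\Se N$ and $K$ contains $\Sp_n$, then $\Sp_n\subseteq K$ lies in $A(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n\leq1$ being trivial. Let $v$ be simplicial and let $S$ be as above.

(1) Choose a neighbour of $v$, and let $e$ be the edge joining it to $v$. Comparing with a spanning tree of
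$\Delta^{S-v}$ shows that $\Delta^{S-v}\cup e\subseteq\Delta^S$ lies in $A(X)$. Hence so does its pushout
$(K-v)\cup e\subseteq K$. Add $e$ to the tree obtained for $K-v$.

(2) The set $J=\{v-1,v,v+1\}\cap[n]$ spans a simplex of $K$, so $K-v$ contains its own spine. Consider
\[\Sp_n\subseteq\Sp_n\cup\Delta^J\subseteq(K-v)\cup\Delta^J\subseteq K.\]
The first two maps are pushouts of the spine inclusions of $\Delta^J$ and of $K-v$. The third is a pushout of
$\Delta^{S-v}\cup\Delta^J\subseteq\Delta^S$. This lies in $A(X)$ by 3-for-2 and the first two steps applied to
$\Delta^S$.
\end{proof}

\section{Fractions and groupoids}\label{sec:fractions}

In this section we isolate the low-dimensional property that we have to establish, and show how it propagates.

Suppose that $X$ is $\Lambda^2_0$-local, that is, $\beta_2$ is a weak equivalence, and let $G=\pi_UX$. Two edges $a,b$ of
$G$ with the same source are the edges $01$ and $02$ of a unique triangle $[a,b]$. We denote its edge $12$ by $b/a$.
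Writing $1$ for degenerate edges, we have $a/a=1$ and $b/1=b$. A triple $(a,b,c)$ of edges with the same source is
\emph{fillable} if these are the edges $01,02,03$ of some $3$-simplex.

\begin{definition}
We say that $X$ is \emph{groupoidal} if every $\pi_UX$ admits a map to the nerve of a groupoid which is bijective in
degrees at most $2$ and surjective in degree $3$.
\end{definition}

This property is self-dual, and it implies $\B2$ by Lemma~\ref{lem:sets}. The next lemma is the classical passage from
division to multiplication; compare \cite[Corollary 3.4]{stenzel}.

\begin{lemma}\label{lem:division}
If $X$ is $\Lambda^2_0$-local and all triples in all $\pi_UX$ are fillable, then $X$ is groupoidal.
\end{lemma}
\begin{proof}
An edge $a\colon x\to y$ of $G=\pi_UX$ induces a map $a_\sharp\colon c\mapsto c/a$ from edges out of $x$ to edges out of
$y$. Fillability gives $(b/a)_\sharp a_\sharp=b_\sharp$. Taking $b=1$ shows that every $a_\sharp$ has a left inverse of
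the same form, so all these maps are bijective. Put $g\circ a:=a_\sharp^{-1}(g)$. This composition is unital. It is
associative because $(g\circ a)_\sharp=g_\sharp a_\sharp$, and $(1/a)\circ a=1$. We obtain a groupoid whose commutative
triangles are exactly the triangles of $G$. The induced map from $G$ to its nerve is surjective in degree $3$ by
fillability.
\end{proof}

\begin{lemma}\label{lem:slide}
If $X$ satisfies $\B2$, then $T\sim C_n$ for every tree $T$ of degree $n$. If $T$ has only one source, locality for
$\Lambda^2_0$ and $\Lambda^2_1$ suffices.
\end{lemma}
\begin{proof}
For $i<j<k$, replace a pair of edges $ik,jk$ by $ij,ik$, or a pair $ij,jk$ by $ij,ik$. The old and the new tree both
include into $T\cup\cx{ijk}$ by pushouts of $2$-dimensional horns. Each move lowers the sum of the endpoints of all
edges, and $C_n$ is the only tree which admits no move. A tree has only one source if and only if no vertex has two
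predecessors. In that case only the second move applies, and it preserves this property.
\end{proof}

\begin{lemma}\label{lem:step}
Let $X$ be local for a shape $K$ of degree $n$ which omits the edge $vw$. Suppose that a surjection
$\theta\colon[n]\to[m]$ with $m\geq2$ isolates $v$ and $w$.
\begin{enumerate}
\item If $X$ is groupoidal and satisfies $\B{m-1}$, then it satisfies $\B m$.
\item If $\Sp_n\subseteq K$ and $X$ satisfies $\Se{m-1}$, then it satisfies $\Se m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The shape $D=D^m_{\theta v,\theta w}$ is chordal of dimension $m-1$, and in (2) it contains $\Sp_m$.
Lemma~\ref{lem:chordal} gives a tree $T\subseteq D$ whose inclusion lies in $A(X)$, with $T=\Sp_m$ in (2). By
Lemma~\ref{lem:two}, $X$ is $T$-separated. Moreover, every map $T\to G=\pi_UX$ extends to a map $\lambda\colon D\to G$.
Let $\sigma$ be a realization of $\lambda$. We claim that the face of $\sigma$ along a section of $\theta$ extends
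$\lambda|_T$. Then $X$ is $T$-local, which proves (2), and proves (1) by Lemma~\ref{lem:slide}.

In (1), let $G\to N\mathcal G$ be the map to the nerve of a groupoid. The composite $D\to N\mathcal G$ extends to an
$m$-simplex $\ell$, by Lemma~\ref{lem:chordal} for $N\mathcal G$. The image of $\sigma$ and $\theta^*\ell$ are functors
$[n]\to\mathcal G$ which agree on a connected spanning graph, so they are equal. The claim follows since
$G\to N\mathcal G$ is bijective on edges.

In (2), $X$ is $\Lambda^2_1$-separated, by the above if $m=2$ and by assumption otherwise. So a triangle of $G$ is
degenerate as soon as its edge $01$ or $12$ is. The spine of $\sigma$ is that of $\lambda$ with degenerate edges
inserted. It follows that $\sigma_{pq}=\lambda_{k,k+1}$ whenever $\theta p=k$ and $\theta q=k+1$.
\end{proof}

\section{Almost every tree condition implies the Segal conditions}\label{sec:trees}

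The shapes in this section are not assumed to be chordal. We first show that a shape which is not bipolar forces
locality for a $2$-dimensional horn. We then obtain the groupoid laws by realizing suitable degenerate diagrams, and
conclude with Lemma~\ref{lem:step}. In the proofs, $G$ denotes an arbitrary $\pi_UX$.

\begin{lemma}\label{lem:horn}
Let $X$ be local for a shape $K$ of degree $n$.
\begin{enumerate}
\item If $K$ has a sink other than $n$, then there are $c<a<b$ with $ca,cb\in K$ and $ab\notin K$, and $X$ is
$\Lambda^2_0$-local.
\item If $K$ has only one source and omits the long edge, then $X$ is $\Lambda^2_1$-local. Moreover, if
$\theta\colon[n]\to[m]$ isolates $0$ and $n$, then every realization $\sigma$ of a map $\lambda\colon D^m_{0m}\to G$
satisfies
\begin{equation}\label{eq:initial}
\sigma_{0q}=\lambda_{0,\theta q}\qquad\text{for all }q<n.
\end{equation}
\end{enumerate}
\end{lemma}
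\begin{proof}
(1) Let $v\neq n$ be a sink. Then $v\neq0$, and the surjection $[n]\to[2]$ with fibre $\{v\}$ over $1$ maps $K$ into
$\Lambda^2_0$. So $X$ is $\Lambda^2_0$-separated.

Let $R(p)$ be the set of vertices reachable from $p$ by a directed path, including $p$. Some $R(p)$ contains two sinks,
for otherwise the sink in $R(p)$ would be constant along the edges of the connected complex $K$. Let $c$ be the largest
such vertex. Each successor of $c$ reaches exactly one sink, and two successors $a<b$ reach different ones. Hence $R(a)$
and $R(b)$ are disjoint, and no edge joins them. Sending $R(a)$ to $a$, $R(b)$ to $b$ and all other vertices to $c$
retracts $K$ onto $\cx{ca,cb}$. So $X$ is $\Lambda^2_0$-split.

(2) Since $D^2_{02}=\Lambda^2_1$, Lemma~\ref{lem:two} shows that $X$ is $\Lambda^2_1$-separated. We prove
\eqref{eq:initial} by induction on $q$. If $p$ is a predecessor of $q<n$, then the triangles $\sigma_{0pq}$ and
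$\lambda_{0,\theta p,\theta q}$ have the same spine and are therefore equal. Now take $m=2$ and let $p$ be a predecessor
of $n$. Then $p>0$, and $\sigma_{0pn}$ fills the horn $\lambda$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $X$ be local for $\Lambda^2_0$ and for a shape $K$ of degree $n\geq4$ which omits an edge. Then $X$ is groupoidal.
\end{proposition}
\begin{proof}
We first reduce to shapes with only one source. If $K$ has a second source, then by the dual of
Lemma~\ref{lem:horn}(1), $X$ is $\Lambda^2_2$-local and there are $a<b<c$ with $ac,bc\in K$ and $ab\notin K$. So
$K\sim K\cup\cx{abc}$. We repeat this until only one source is left. If the resulting shape omits an edge, we replace $K$
by it. Otherwise the preceding shape has two sources and omits exactly one edge, which must be $01$. Its opposite has
only one source, and $X^{\mathrm{op}}$ is $\Lambda^2_0$-local. As the conclusion is self-dual, we may pass to opposites.

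Thus we assume that every vertex $q>0$ has a predecessor. By Lemma~\ref{lem:division} we have to show that every triple
$(a,b,c)$ in $G$ is fillable. All sections of surjections below are chosen to preserve the vertex $0$.

\medskip\noindent\emph{Case 1: $K$ contains $C_n$.}
Let $vw$ be an omitted edge, so $v>0$. If it is shallow, choose $\theta\colon[n]\to[3]$ isolating $v$ and $w$. Both
triangles of $D^3_{\theta v,\theta w}$ contain $0$, so the triple extends to a map $\lambda$ on this shape. As
$C_n\subseteq K$, the face of a realization along a section of $\theta$ fills the triple.

If $vw$ is deep, there is $\theta\colon[n]\to[4]$ with $\theta(K)\subseteq D^4_{13}=\cx{0124,0234}$. Fillers of $(a,b,1)$
and $(b,c,1)$, if they exist, glue along $[b,1]$ to a map $\lambda\colon D^4_{13}\to G$. A face of a realization is then a
$4$-simplex whose edges out of $0$ are $a,b,c,1$. For $b=1$ the two fillers exist, namely $s_2[a,1]$ and $s_0[c,1]$. So
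every triple $(a,c,1)$ is fillable. The same argument now applies for arbitrary $b$ and shows that $(a,b,c)$ is fillable.

\medskip\noindent\emph{Case 2: $K$ omits the long edge.}
By Lemma~\ref{lem:horn}(2), $X$ is $\Lambda^2_1$-local. Choose $\theta\colon[n]\to[3]$ isolating $0$ and $n$, and a
predecessor $p$ of $n$. Define $\lambda$ on $D^3_{03}=\cx{012,123}$ by $\lambda_{012}=[a,b]$ and
$\lambda_{\theta p,3}=c/\lambda_{0,\theta p}$. This determines the triangle $123$, by locality for $\Lambda^2_0$ if
$\theta p=1$ and for $\Lambda^2_1$ if $\theta p=2$. A realization $\sigma$ satisfies \eqref{eq:initial}, so
$\sigma_{0pn}$ has the same spine as $[\sigma_{0p},c]$. Hence $\sigma_{0n}=c$, and the face of $\sigma$ along a section
of $\theta$ fills $(a,b,c)$.

\medskip\noindent\emph{Case 3: $K$ contains the long edge and omits an edge $0w$.}
Here $1<w<n$. Consider the tree
\[H:=\cx{01,12,03}\subset D^3_{02}=\cx{013,123}.\]
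We first show that $X$ is $H$-local. The inclusion $H\subset D^3_{02}$ is a composite of two pushouts of $\Lambda^2_0$.
The surjection $[n]\to[3]$ isolating $0$ and $w$ maps $K$ into $D^3_{02}$, so $X$ is $H$-separated. This implies
\begin{equation}\label{eq:unit}
b/a=1\ \Longrightarrow\ a=b,
\end{equation}
because $s_1[a,b]$ and $s_2[a,b]$ then agree on $H$. Now extend a given map $H\to G$ to $\lambda\colon D^3_{02}\to G$, and
let $\sigma$ be a realization. By \eqref{eq:unit} and induction along predecessors, $\sigma_{0p}=\lambda_{01}$ for
$0<p<w$. If $p$ is a predecessor of $w$, the face $\sigma_{0pwn}$ therefore extends the given map. So $X$ is $H$-local.
We write $\tau(f,g,k)$ for the $3$-simplex whose edges $01,12,03$ are $f,g,k$.

It now suffices to show that \emph{every triple $(a,b,1)$ is fillable}. Indeed, if $b/a=b'/a$, then fillers of $(a,b,1)$
and $(a,b',1)$ agree on $H$, so that $b=b'$. It follows that the edge $02$ of $\tau(a,b/a,c)$ is $b$, and this simplex
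fills $(a,b,c)$.

Suppose first that $K$ omits an edge $pq$ with $0<p<q<n$. Degeneracies of $[a,1]$ and $[b,1]$ define a map
$\lambda\colon D^n_{pq}\to G$ with $\lambda_{0p}=a$, $\lambda_{0q}=b$ and $\lambda_{0j}=1$ for all other $j$; on the
common face both are degeneracies of the source of $a$. Let $\sigma$ be a realization for $\theta=\mathrm{id}$. Then
$\sigma_{0n}=1$. We claim that $\sigma_{0j}=\lambda_{0j}$ for all $j<n$. If $i$ is a predecessor of $j$, then $0ijn$ is a
(possibly degenerate) simplex of $D^n_{pq}$. By induction $\sigma_{0ijn}$ and $\lambda_{0ijn}$ agree on $H$, so they are
equal. This proves the claim, and $\sigma_{0pqn}$ fills $(a,b,1)$.

Suppose finally that $K$ contains all edges $pq$ with $0<p<q<n$. Choose $\theta\colon[n]\to[4]$ isolating $0$, $w$ and
$n$, and write $\{2,3\}=\{\theta w,j\}$. Define $\lambda$ on $D^4_{0,\theta w}=\cx{1234,01j4}$ by
\[\lambda_{1234}=\tau(1/a,\,b,\,1/a),\qquad\lambda_{01j4}=\tau(a,\,\lambda_{1j},\,1).\]
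Both restrict to $[\lambda_{1j},1/a]$ on the face $1j4$. The section of $\theta$ which picks least elements maps the
edges $01,12,23,04$ into $K$. Hence a face $\rho$ of a realization satisfies
\[\rho_{01}=a,\qquad\rho_{12}=1/a,\qquad\rho_{23}=b,\qquad\rho_{04}=1.\]
Then $\rho_{0124}=\tau(a,1/a,1)=s_2[a,1]$, so $\rho_{02}=1$ and $\rho_{03}=\rho_{03}/\rho_{02}=b$. Thus $\rho_{0134}$
fills $(a,b,1)$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $X$ be local for shapes $K$ and $K'$, each with only one source and only one sink. Suppose that $K$ has degree
$n\geq3$ and omits the long edge, and that $K'$ omits a spine edge. Then $X$ is groupoidal.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:horn}(2), $G$ carries a unital composition. Composable edges $f,g,h$ define a map
$\lambda\colon D^3_{03}\to G$. Choose $\theta\colon[n]\to[3]$ isolating $0$ and $n$, vertices $p,q$ with $\theta p=1$ and
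$\theta q=2$, and a realization $\sigma$. By \eqref{eq:initial} and its dual,
\[\sigma_{0p}=f,\qquad\sigma_{0q}=gf,\qquad\sigma_{pn}=hg,\qquad\sigma_{qn}=h.\]
Hence $(hg)f=\sigma_{0n}=h(gf)$, and we obtain a category.

Let $K'$ have degree $k$ and omit $(v,v+1)$, so $v>0$. The function $[k]\to[1]$ with fibre $\{0,\dots,v-1,v+1\}$ over $0$
is monotone on both facets of $D^k_{v,v+1}$. Composing it with an edge $f$ gives $\lambda'\colon D^k_{v,v+1}\to G$. For a
realization $\sigma'$ with respect to $K'$, the induction which proved \eqref{eq:initial} gives
$\sigma'_{0j}=\lambda'_{0j}$ for all $j$. So $\sigma'_{0v}=f$ and $\sigma'_{0,v+1}=1$, and $f$ has a left inverse. The
category is therefore a groupoid. The faces $\sigma_{0pqn}$ show that $G$ maps onto its nerve in degree $3$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be local for an arbitrary shape $K$ of degree $n\geq4$.
\begin{enumerate}
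\item If $K$ omits a shallow edge and $\beta_2$ is a weak equivalence, then $X$ satisfies $\B n$.
\item If $K$ is not bipolar, then $X$ satisfies $\Se n$. If in addition $K$ omits a spine edge, then $X$ satisfies $\B n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:core} and Lemma~\ref{lem:step}(1) for $m=3,\dots,n$. In (2), if $K$ contains
the spine, then it omits the long edge, and Lemma~\ref{lem:step}(2) applies for $m=2,\dots,n$. Suppose that $K$ omits a
spine edge. If it has a second sink or a second source, then $X$ is groupoidal by Lemma~\ref{lem:horn}(1) and
Proposition~\ref{prop:core}, or by their duals. Otherwise $X$ is groupoidal by Lemma~\ref{lem:long} with $K'=K$. Spine
edges are shallow, so we conclude as in (1).
\end{proof}

\begin{corollary}\label{cor:trees}
Let $T\neq\Sp_n$ be a tree of degree $n\geq4$. Then $X$ is $T$-local if and only if it satisfies $\B n$.
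\end{corollary}
\begin{proof}
A bipolar shape contains a cycle, formed by the long edge and a directed path from $0$ to $n$ through $1$. So
Theorem~\ref{thm:general}(2) applies to $T$.
\end{proof}

For $T=C_n$ this says that the Bousfield-Segal spaces are the $X$ which satisfy $\B N$ for all $N$. In particular we
recover \cite[Theorem 4.5]{stenzel}.

\section{Characterizations by iterated fibre products}\label{sec:chordal}

It remains to treat bipolar chordal shapes. We extract from them pullback squares in degrees $3$ and $4$, and read these
as conditions on the slices of $X$.

\begin{lemma}\label{lem:squares}
Let $X$ be local for a bipolar chordal shape $K$ of degree $n$.
\begin{enumerate}
\item If $K$ omits a spine edge, then $X$ is local for $D^3_{12}=\cx{013,023}$.
\item If $K$ omits an edge at $n$, then $X$ is local for $D^3_{13}=\cx{012,023}$. Dually, if $K$ omits an edge at $0$,
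then $X$ is local for $D^3_{02}=\cx{013,123}$.
\item If $K$ omits only deep edges, then $X$ is local for $D^4_{13}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $K$ is bipolar, it contains $01$, $(n-1,n)$ and $0n$. So in each case a surjection isolating the ends of the omitted
edge maps $K$ into the stated shape. By Lemma~\ref{lem:two} it remains to show that $K$ retracts onto that shape. For (3)
this follows from Lemma~\ref{lem:retract}: the shape $K$ retracts onto some $D^k_{vw}$ with $vw$ deep, and hence onto
$D^4_{13}$.

For (1) and (2), delete simplicial vertices for as long as the respective hypothesis is preserved. We reach a bipolar
chordal shape $M$, with non-adjacent simplicial vertices $v<w$.

In (1), both $M-v$ and $M-w$ contain their spines. So the omitted spine edge of $M$ is $vw$. Both $v$ and $w$ are
adjacent to $v-1$ and $w+1$, which exist since $M$ is bipolar and are adjacent since $v$ is simplicial. These four
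vertices span a copy of $D^3_{12}$.

In (2), deleting a vertex preserves any omitted edge at the last vertex which does not contain it. So $w$ is the last
vertex, and $v$ is its only non-neighbour. Since $M$ is bipolar, $v$ has a predecessor $p$ and a successor $q<w$. These
are adjacent, so $p,v,q,w$ span a copy of $D^3_{13}$.

In both cases the surjection onto $[3]$ isolating $v$ and $w$ is a retraction onto this copy.
\end{proof}

For $z\in X_{00}$, let $(X_{/z})_m$ be the fibre over $z$ of the last vertex map $X_{m+1}\to X_0$. Then
$M\backslash X_{/z}$ is the fibre of $(M\star\Delta^0)\backslash X\to X_0$, where $\star$ denotes the join. So the
\emph{slice} $X_{/z}$ is Reedy fibrant, and $X$ is $(M\star\Delta^0)$-local if and only if all its slices are $M$-local.
If $X$ is $(M\star\Delta^0)$-split, then all its slices are $M$-split. Note that
\[D^3_{12}=\Lambda^2_0\star\Delta^0,\quad D^3_{02}=\Lambda^2_1\star\Delta^0,\quad
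D^3_{01}=\Lambda^2_2\star\Delta^0,\quad D^4_{13}=D^3_{13}\star\Delta^0=\Delta^0\star\Lambda^2_1\star\Delta^0.\]

\begin{lemma}\label{lem:bipolar}
If $X$ is local for $D^3_{12}$ and for a bipolar chordal shape $K$ of degree at least $4$, then $X$ is
$\Lambda^2_2$-local.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:retract}, $K$ retracts onto a bipolar chordal shape $M$ of degree $4$, so $X$ is $M$-split. By
Lemmas~\ref{lem:retract}(2) and~\ref{lem:squares}(2), $X$ is $D^3_{02}$-local if $M$ omits an edge at $0$, and
$D^3_{13}$-local if $M$ omits an edge at $4$. The conclusion implies that $X$ is groupoidal by the dual of
Proposition~\ref{prop:core}, so it is equivalent to its own dual. We may therefore assume that either $4$ is adjacent to
all other vertices of $M$, or $M$ omits edges both at $0$ and at $4$.

Consider the second case, and recall that $M$ contains $01$, $34$ and $04$. If $02\in M$, then $03\notin M$. Since
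$0,2,3,4$ cannot be a chordless cycle and $2$ is not a sink, $24\in M$. Hence $14\notin M$, and chordality excludes $13$.
So $M=\cx{012,024,234}$. The same follows if $24\in M$. If $02,24\notin M$, then $M$ contains the cycle $0,1,2,3,4$, and
chordality forces $13$ and at least one of $03$, $14$. Thus there are four possibilities. They occur on the left of the
following chains of pushouts of $D^3_{13}$ and $D^3_{02}$:
\begin{gather*}
\cx{012,024,234}\sim\cx{0124,234},\\
\cx{013,034,123}\sim\cx{0134,123}\sim\cx{014,134,123}\sim\cx{014,1234}.
\end{gather*}
The last shape of each chain is a cone with apex $4$.

In both cases, then, $X$ is $(M'\star\Delta^0)$-split for a chordal shape $M'$ of degree $3$ with only one source, and
either $C_3\subseteq M'$ or $X$ is $D^3_{02}$-local. Let $Y$ be a slice of $X$. It is $\Lambda^2_0$-local and $M'$-split.
We claim that $M'\sim C_3$ with respect to $Y$. If $C_3\subseteq M'$, then $M'$ arises from $C_3$ by filling horns
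$\Lambda^2_0$. Otherwise $Y$ is also $\Lambda^2_1$-local. The shape $M'$ has at most two triangles. Each triangle $ijk$
can be removed together with one of the edges $ik,jk$ which lies in no other triangle. This leaves a tree with only one
source, and Lemma~\ref{lem:slide} proves the claim.

So $Y$ is $C_3$-split, hence groupoidal by Lemma~\ref{lem:division}, and in particular $\Lambda^2_2$-local. Therefore $X$
is $D^3_{01}$-local. This shape has two sources, and the dual of Lemma~\ref{lem:horn}(1) finishes the proof.
\end{proof}

If a shape omits only deep edges, Lemma~\ref{lem:step} is not available for $m=3$. The next lemma supplies this step.

\begin{lemma}\label{lem:deep}
Let $X$ be groupoidal and local for a chordal shape $K$ of degree at least $5$ which omits only deep edges. Then $X$
satisfies $\B3$.
\end{lemma}
\begin{proof}
The shape $K$ is bipolar, so $X$ is $D^4_{13}$-local by Lemma~\ref{lem:squares}(3). By Lemma~\ref{lem:retract}, $K$
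retracts onto $\Delta^0\star M\star\Delta^0$ for a chordal shape $M$ of degree $3$ containing $\Sp_3$. Such an $M$ arises
from $\Sp_3$ by filling at most two horns $\Lambda^2_1$. Hence $X$ is split for $\Delta^0\star\Sp_3\star\Delta^0$.

Let $Y$ be a slice of $X$. It is local for $\cx{012,023}$ and split for $\cx{012,023,034}$. Its hom-spaces are
contractible, since $X$ is $\Lambda^2_2$-local. Its spaces $Y(\Delta^2;y)$ are non-empty, by surjectivity in degree $3$
for $\pi_{\Delta^0}X$. We show that they are contractible. Then $X$ is local for the tree $\cx{03,13,23}$, and $\B3$
follows from Lemma~\ref{lem:slide}.

Let $G=\pi_UY$. There is exactly one edge $xy$ between any two vertices of $G$. Pullbacks of fibrations over contractible
spaces are equivalent to products. So any triangles $012,023$ of $G$ with matching vertices extend to a unique
$3$-simplex, and any triangles $012,023,034$ extend to a $4$-simplex. For each vertex $x$ we thus obtain a category
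$G_x$. Its objects are the vertices of $G$, its morphisms $y\to y'$ are the triangles with vertices $(x,y,y')$, and its
identities are the triangles $s_1(xy)$. The composite of the faces $012$ and $023$ of a $3$-simplex is its face $013$.
All hom-sets of $G_x$ are non-empty.

The object $x$ is initial in $G_x$. Indeed, for $t\colon x\to y$ the simplex $s_0t$ shows that
$t\circ\mathrm{id}_x=s_0(xy)$.

Now let $x,y$ be arbitrary, and choose a $4$-simplex $\rho$ with vertices $(x,y,x,y,x)$. The face $\rho_{024}$ is an
endomorphism of $x$ in $G_x$, hence the identity. By uniqueness $\rho_{0124}=s_2\rho_{012}$, so $\rho_{124}$ is the
identity of $x$ in $G_y$. The face $\rho_{1234}$ then exhibits $x$ as a retract of the initial object $y$ of $G_y$. Thus
every object of $G_y$ is initial, and $G$ has exactly one triangle on any three vertices. As $U$ was arbitrary, this
proves contractibility.
\end{proof}

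\begin{theorem}\label{thm:finite}
Let $K$ and $K'$ be chordal shapes, possibly equal. Suppose that $K$ has degree $n\geq4$ and is not $D^4_{13}$, and that
$K'$ omits a spine edge. If $X$ is local for $K$ and $K'$, then $X$ satisfies $\B n$.

In particular, for a chordal shape of degree $n\geq4$ which omits a spine edge, locality is equivalent to $\B n$.
\end{theorem}
\begin{proof}
We first show that $X$ is groupoidal. If one of the two shapes has a second sink or a second source, this follows from
Lemma~\ref{lem:horn}(1) and Proposition~\ref{prop:core}, or from their duals. Otherwise $K'$ is not an outer $2$-horn,
so both shapes have degree at least $3$. If one of them omits its long edge, we use Lemma~\ref{lem:long}. If both are
bipolar, we use Lemma~\ref{lem:squares}(1), Lemma~\ref{lem:bipolar} and the dual of Proposition~\ref{prop:core}.

If $K$ omits a shallow edge, then $\B3$ follows from Lemma~\ref{lem:step}(1). Otherwise $n\geq5$, because $13$ is the
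only deep edge of $\Delta^4$, and $\B3$ follows from Lemma~\ref{lem:deep}. Now apply Lemma~\ref{lem:step}(1) for
$m=4,\dots,n$. Conversely, $\B n$ implies locality for every chordal shape of degree $n$, by Lemma~\ref{lem:chordal}.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\mathcal K$ be a set of chordal shapes.
\begin{enumerate}
\item Suppose that $\mathcal K$ is infinite and that some member omits a spine edge. Then $X$ is $\mathcal K$-local if
and only if it is a Bousfield-Segal space.
\item Suppose that $\mathcal K$ is infinite, that all members contain their spines, that some member omits its long edge,
and that some member of degree at least $3$ omits an edge at its first or last vertex. Then $X$ is $\mathcal K$-local if
and only if it is a Segal space.
\item In all other cases there is a $\mathcal K$-local simplicial set which does not satisfy the Segal conditions.
\end{enumerate}
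\end{theorem}
\begin{proof}
An infinite set of shapes has unbounded degrees. So (1) follows from Theorem~\ref{thm:finite},
Corollary~\ref{cor:trees} and Lemma~\ref{lem:chordal}(1).

In (2), we apply Lemma~\ref{lem:step}(2) inductively. For $m=2$ we use a member which omits its long edge, for $m=3$ a
member of degree at least $3$ which omits a shallow edge, and for $m\geq4$ any member of degree at least $m$. The
converse follows from Lemma~\ref{lem:chordal}(2).

For (3) there are three cases. If all members have degree less than $N$, where $N\geq2$, take
$\Delta^N/\partial\Delta^N$. In the other two cases all members contain their spines. If they also all contain their
long edges, take $\Lambda^2_1$. Indeed, a map from such a shape to $\Lambda^2_1$ is a monotone function $[n]\to[2]$ which
does not attain both $0$ and $2$, and this is the same as an $n$-simplex of $\Lambda^2_1$.

In the last case, every member is $\Lambda^2_1$ or has the form $\Delta^0\star M\star\Delta^0$, where $M$ contains its
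spine. Let $P$ be the free magma on one generator. Let $G$ be the $2$-dimensional simplicial set with one vertex, with
non-degenerate edges $P$, and with one non-degenerate triangle with spine $(f,g)$ and long edge $gf$ for all $f,g\in P$.
Then $G$ is $\Lambda^2_1$-local. It is not $\Sp_3$-local, as all its $3$-simplices are degenerate. For an edge $e$, the
$(m+2)$-simplices of $G$ with long edge $e$ are the $m$-simplices of a simplicial set $F_e$. This is $\Delta^0$,
$\Delta^1$ or $\Delta^2$, according to whether $e$ is degenerate, the generator, or a product. Maps
$\Delta^0\star M\star\Delta^0\to G$ with long edge $e$ correspond to maps $M\to F_e$. These extend uniquely over the full
simplex, since $M$ contains its spine. So $G$ is $\mathcal K$-local.
\end{proof}

\begin{corollary}
The left Bousfield localization of the Reedy model structure at a set $\mathcal K$ of chordal shape inclusions is
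Bergner's model structure for Bousfield-Segal spaces if and only if $\mathcal K$ is as in (1). It is Rezk's model
structure for Segal spaces if and only if $\mathcal K$ is as in (2).
\end{corollary}
\begin{proof}
Such localizations are determined by their fibrant objects, and $\Delta^1$ is a Segal space which is not a
Bousfield-Segal space.
\end{proof}

\begin{remark}
Locality for a shape is a finite limit condition and is detected by representable functors. Hence
Theorems~\ref{thm:general} and~\ref{thm:finite}, and parts (1) and (2) of Theorem~\ref{thm:class}, hold for simplicial
objects in any $\infty$-category with finite limits.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

In this last section we show that the bound $n\geq4$ is needed in Theorems~\ref{thm:general} and~\ref{thm:finite}, even
for trees, and that $D^4_{13}$ is a true exception.

\begin{proposition}
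There is a simplicial set which is local for the tree $H=\cx{01,12,03}$ but not for $\Lambda^2_1$.
\end{proposition}
\begin{proof}
Consider a set $P$ with an element $1$ and an operation $/$ such that $b/1=b$, and $b/a=1$ if and only if $a=b$. Call the
triples $(1,b,c)$, $(a,a,c)$ and $(a,b,b)$ degenerate. Call $R\subseteq P^3$ \emph{admissible} if it contains the
degenerate triples, all its members satisfy $(c/a)/(b/a)=c/b$, and
\[h\colon R\to P^3,\qquad(a,b,c)\mapsto(a,b/a,c)\]
is injective. The set of degenerate triples is admissible. Indeed, from $h(a,b,c)=(a,g,c)$ one recovers $b$ as $g$ if
$a=1$, as $a$ if $g=1$, and as $c$ otherwise. An admissible set defines a $3$-truncated simplicial set with levels
$\ast,P,P^2,R$, in which simplices are named by their edges out of $0$, and in which $d_0(a,b)=b/a$ and
$d_0(a,b,c)=(b/a,c/a)$. The simplicial set it generates is $H$-local if $h$ is bijective.

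Start with $P=\{1,p,q\}$, with $b/a=p$ whenever $a\notin\{1,b\}$, and with the degenerate triples. Suppose that at some
stage $(a,g,c)$ is not in the image of $h$. Then $a\neq1$, $g\neq1$ and $g\neq c/a$. Adjoin a new element $b$ with
\[b/a=g,\qquad c/b=(c/a)/g,\qquad b/1=b,\qquad b/b=1,\]
and let all other new quotients be $p$. Adjoin $(a,b,c)$ and the new degenerate triples to $R$. The result is
admissible: the image of each new degenerate triple involves $b$, while the images of $(a,b,c)$ and of the old triples do
not. A countable iteration which treats every triple makes $h$ bijective. The triangles $(p,1)$ and $(p,q)$ have the same
spine, so the result is not $\Lambda^2_1$-local.
\end{proof}

\begin{proposition}
There is a simplicial set which is local for $\Lambda^2_0$ and $D^4_{13}$ but not for $\Sp_3$.
\end{proposition}
\begin{proof}
Let $E$ be the $4$-skeleton of the nerve of the indiscrete groupoid on $\{0,1,2,3\}$. Form $E'$ by attaching a second
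$3$-simplex $\tau$ along the boundary of $(0,1,2,3)$. The new $4$-simplices $s_0\tau,\dots,s_3\tau$ have distinct
sequences of vertices, and each has $\tau$ as its face $0124$ or $0234$. So a map $D^4_{13}\to E'$ has at most one
filler. Every such map extends to $\partial\Delta^4$, by taking the remaining three facets in $E$. Attach one $4$-simplex
along this extension for each map without a filler. The result is local for $\Lambda^2_0$ and $D^4_{13}$, and it has two
$3$-simplices with the same boundary.
\end{proof}

\begin{remark}
Theorem~\ref{thm:class}(1) does not extend to arbitrary contractible shapes. The simplicial abelian group
$K(\mathbb Z,3)$ given by the Dold-Kan correspondence is local for $\Lambda^2_0$ and for all $\Lambda^n_0$ with $n\geq4$,
but not for $\Sp_3$.

For a single arbitrary shape $K$ of degree $n\geq4$, one may still ask when $K$-locality implies $\Se n$. It does if $K$
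is not bipolar, by Theorem~\ref{thm:general}. It does not if $K$ contains the spine and the long edge, since
$\Lambda^2_1$ is then $K$-local. The remaining shapes are bipolar and omit a spine edge. Theorem~\ref{thm:finite} settles
the chordal ones, and we leave the others open.
\end{remark}

\begin{thebibliography}{10}

\bibitem{bergner}
J.E. Bergner, \emph{Adding inverses to diagrams II: Invertible homotopy theories are spaces}, Homology, Homotopy and
Applications \textbf{10} (2008), no.~2, 175--193.

\bibitem{cfps}
C.~Constantin, T.~Fritz, P.~Perrone, and B.~Shapiro, \emph{Weak cartesian properties of simplicial sets},
arXiv:2105.04775.

\bibitem{dirac}
G.A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{dk}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces I}, arXiv:1212.3563.

\bibitem{hackney}
P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, arXiv:2607.24476.

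\bibitem{hl}
P.~Hackney and J.~Lynd, \emph{Partial groups as symmetric simplicial sets}, arXiv:2310.01513.

\bibitem{jt}
A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Categories in Algebra, Geometry and Mathematical
Physics, American Mathematical Society, pp.~277--326; arXiv:math/0607820.

\bibitem{htt}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, no.~170, Princeton University Press, 2009.

\bibitem{rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Transactions of the American Mathematical Society
\textbf{353} (2001), 973--1007.

\bibitem{stenzel}
R.~Stenzel, \emph{Bousfield-Segal spaces}, arXiv:1911.02454.

\end{thebibliography}
\end{document}
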